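\documentclass{article}
\usepackage{amsmath}
\title{Surface terms in the Bernoulli effect and surface-independent
Cooper-pair mass spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The voltage induced by a magnetic field $B$ in a capacitor with one
superconducting plate is believed to be $B^2/8\pi ne$ at all temperatures.
Here it is derived from weak-coupling BCS theory for a general specular
surface, at any temperature, mean free path and field in the Meissner state.
The accepted formula misses surface terms of the same order, one of which
diverges at $T_c$. They are calculated explicitly for dense jellium. Two ways
to obtain the carrier density and the Cooper-pair mass free of these terms are
established: measuring at four temperatures, or measuring across a depletion
layer.

74.20.Fg, 74.25.Bt, 73.30.+y
\end{abstract}

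In a Comment on Mishonov's proposal \cite{MISH} to measure the Cooper-pair
mass by the Bernoulli effect, Simkin \cite{SIM} showed that a plain capacitor
in a parallel magnetic field is sufficient. For a thick film in London theory
he gave the shift of its voltage relative to the normal plate as
\begin{equation}
\delta V=\frac{B^2}{8\pi ne},\label{old}
\end{equation}
where we write $ne$ for the charge density of the carriers. Together with the
penetration depth $\lambda$ this fixes their mass. The method is still being
developed \cite{MV}.

Inside a superconductor the electrostatic potential has an additional pairing
term, found by Rickayzen \cite{RICK}, which dominates near $T_c$. Morris and
Brown \cite{MB} did not see it in the capacitive signal. The most general
result so far is that of Lipavsk\'y {\it et al.} \cite{LIP1,LIP2}. Using the
Budd--Vannimenus theorem \cite{BV}, and in agreement with a force-balance
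argument of Bok and Klein \cite{BOK}, they concluded that a surface dipole
cancels the pairing term exactly. Equation (\ref{old}) would then hold for any
jellium superconductor at all temperatures.

That theorem, however, gives the potential at the edge of the ionic
background, whereas a capacitor senses the potential beyond the last electrons.
The purpose of this paper is to calculate the latter. The general result is
Eq.~(\ref{main}). In the London limit it reduces to Eq.~(\ref{new}), which
contains Eq.~(\ref{old}) and Rickayzen's formula as special cases. We show that
the cancellation fails already in jellium, and that $n$ can nevertheless be
measured without knowing the surface.

The closest earlier work concerns the electric field effect. A gate changes de
Gennes' boundary condition \cite{DG} for the Ginzburg--Landau equation
\cite{LIP3}, and hence the capacitance \cite{MOR}. Its effect on the
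condensation energy of size-quantized films was calculated in
Ref.~\cite{VIR}. For the microscopic theory of the Hall field in the interior
of a superconductor see Ref.~\cite{KITA}.

Consider a film in the Meissner state whose thickness $d$ is much larger than
$\lambda$ and the coherence length $\xi$. The $x$ axis points into the film,
$B$ is along $z$, and the lattice is rigid. Let $N$ electrons of charge $e$ per
unit area be transferred from the plate to the film, and let a dot denote
$\partial/\partial N$. If $F(N,B,T)$ is the free energy of the capacitor per
unit area at given applied field, the difference of the electrochemical
potentials is
\begin{equation}
eV=\dot F.\label{V}
\end{equation}
As observed in Ref.~\cite{SIM}, the position of the contact is irrelevant. We
write $\delta V=V(B)-V(0)$ at fixed $N$ and $T$, and $V_n$ for the voltage in
the normal state.

Let us begin with a case in which Eq.~(\ref{old}) is exact. Suppose that the
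carriers come from fixed donors of uniform density $n$, and that the plate
depletes a layer of thickness $l$, so large that no carriers reach the physical
surface. The medium is assumed uniform on average on the scale of the edge of
the electron liquid. By Gauss's law the field in the depleted layer depends only
on the distance from this edge. Changing $N$ therefore translates the edge, with
all its structure and screening currents, by $dl=-dN/n$. Hence
\[
F=F_{\rm dep}(l,T)+F_{\rm edge}(B,T)+(d-l)\left[f_s(T)+B^2/8\pi\right].
\]
Here $F_{\rm dep}$ belongs to the nonmagnetic insulating region, $f_s$ is the
bulk free energy density, and $B^2/8\pi$ is the cost of expelling the field.
Using $f_n-f_s=H_c^2/8\pi$ and Eq.~(\ref{V}) we find
\begin{equation}
V-V_n=\frac{B^2-H_c^2}{8\pi ne}.\label{rigid}
\end{equation}
{\em Across a depletion layer Eq.~(\ref{old}) thus holds for any pairing
mechanism, band structure, purity and temperature.} Equation (\ref{rigid}) is
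the expression of Ref.~\cite{LIP2}. There the translation is produced by moving
the ionic background. A gate does not move the background, and at an ordinary
surface it deforms the electron edge.

Let us now treat such a surface microscopically. We set $\hbar=k_B=1$ and take a
parabolic band with mass $m$ and density of states $N_0$ per spin, so that
$n=2N_0mv_F^2/3$. The self-consistent potential $U(x)$ of the normal state
vanishes in the bulk and rises within a surface region of width $a$. It is
arbitrary, except that it has no bound state or threshold resonance. The BCS
attraction $G\gamma(x)$ acts at Matsubara frequencies $|\omega|<\omega_D$. Point
impurities of relative concentration $\beta(x)$ are treated in the Born
approximation, with bulk scattering rate $2\Gamma$. The fixed profiles $\gamma$
and $\beta$ are arbitrary in the surface region and equal to one in the bulk.
Let $p(x)=-eA_y/c$ be the superfluid momentum. We work to leading order in the
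usual weak-coupling limit,
\[
T,\ \Delta,\ \Gamma,\ v_Fp\ \ll\ \omega_D\ \ll\ v_F/a,\ E_F,
\qquad a\ll\lambda .
\]

Let $\psi_k(x)\to\sin(kx+\delta_k)$ be the normal wave function with
perpendicular momentum $k>0$, and let $\langle\dots\rangle$ denote the Fermi
surface average. Put
\[
\rho=2\psi_k^2,\qquad s=\tfrac32(1-k^2/k_F^2),\qquad
\nu(x)=\langle\rho\rangle,\qquad r(x)=\langle s\rho\rangle .
\]
Then $N_0\nu(x)$ is the local density of states and $nr(x)$ is the electron
density, so that
\begin{equation}
n\int\dot r\,dx=1.\label{sum}
\end{equation}
The superconducting part of $F$ is the stationary value, with respect to
$\Delta(x)$, $p(x)$ and the impurity self-energy $\mathbf\Sigma(x,\omega)$, of
\begin{align}
\Omega={}&-T\sum_\omega\int\frac{d^2k_\parallel}{(2\pi)^2}
\ln{\rm Det}\left[\frac{k^2+\partial_x^2}{2m}-U+i\hat h\right]\nonumber\\
&+\int dx\left[\frac{\Delta^2}{G\gamma}
+\pi TN_0\sum_\omega\frac{\mathbf\Sigma^2}{\Gamma\beta}
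+\frac{(B(x)-B)^2}{8\pi}\right]-\Omega_n.\label{Om}
\end{align}
Here $k^2=k_F^2-k_\parallel^2$, and $\hat h=\mathbf h\cdot\hat{\boldsymbol\tau}$
is a combination of Pauli matrices with
\[
\mathbf h=(\Delta,\,0,\,\omega+iv_yp)+\mathbf\Sigma .
\]
The term $\Omega_n$ is the electronic part of the same expression in the normal
state with the same $p(x)$. It cancels all frequencies above $\omega_D$. The weak
magnetism of the normal state is neglected.

The charge $N$ enters $\Omega$ only through $U$. Superconductivity changes $U$
by an amount of order $\Delta^2/E_F$. Since the normal free energy is stationary
in $U$, this change affects $F$ only in second order. Since $\Omega$ is
stationary in the other fields, $e(V-V_n)$ is the derivative of $\Omega$ along
the normal-state $\dot U(x)$ at fixed $\hat h(x)$. This step includes all
screening and surface-dipole effects. By bulk neutrality $\dot U$ is confined to
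the surface region, apart from Friedel tails.

To calculate the derivative choose $L$ with $a,k_F^{-1}\ll L\ll
v_F/\omega_D,\lambda$, and put $v=k/m$. For $x>L$ the two decaying solutions of
the wave equation defined by the operator in Eq.~(\ref{Om}) are
$\Psi_\pm=e^{\pm ikx}u_\pm(x)$, where $vu_\pm'=\mp\hat hu_\pm$. Let $u_\pm$ and
$\hat h_0$ denote the values of these slowly varying quantities extrapolated to
the surface, and define $\hat g=\mathbf g\cdot\hat{\boldsymbol\tau}$ by
$\hat gu_\pm=\pm u_\pm$. The two amplitudes decay towards opposite ends of one
reflected trajectory. Therefore \cite{SO} $\hat g$ is the surface value of the
ordinary solution of Eilenberger's equation \cite{EIL},
$v_x\partial_x\hat g=-[\hat h,\hat g]$, $\hat g^2=1$, with specular reflection.
To leading order it does not depend on $U$.

Determinants of operators that differ only at $x<L$ are in the ratio of their
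Jost determinants \cite{JOST}
\[
J=\det(W_+,W_-),\qquad W_\pm=\Phi\Psi_\pm'-\Phi'\Psi_\pm .
\]
Here the matrix $\Phi$ solves the wave equation with $\hat h$ acting from the
right, with $\Phi=0$ and $\Phi'=1$ at a wall placed outside the electron cloud.
For $\hat h=0$ one has $\Phi=A(k)\sin(kx+\delta_k)$ at $x\simeq L$. For
$\hat h=\hat h_0$ the same formula holds with $k$ replaced by the matrix
$\hat k=(k^2+2im\hat h_0)^{1/2}\simeq k+i\hat h_0/v$, while
$\Psi_\pm=e^{\pm i\hat kx}u_\pm$. This gives
\[
W_\pm=-\hat kA(\hat k)\,e^{\mp i\delta_{\hat k}}u_\pm .
\]
In first order the remainder $\hat h-\hat h_0$ adds to $W_\pm$ the term
\[
2imA\,e^{\mp i\delta_k}\int\psi_k(\phi_k\pm i\psi_k)(\hat h-\hat h_0)\,dx\;u_\pm,
\]
where $\phi_k\to\cos(kx+\delta_k)$ is the second normal solution. Altogether
\[
W_\pm=-kAe^{\mp i\delta_k}(1+\hat C\pm\hat S)u_\pm,\qquad
v\hat S=\frac{d\delta_k}{dk}\hat h_0+\int\rho\,(\hat h-\hat h_0)\,dx,
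\]
where $\hat C$ is traceless and the same for both signs. Both $\hat C$ and the
phase factors drop out of the determinant:
\begin{equation}
\ln J=2\ln(kA)+\ln\det(u_+,u_-)+{\rm tr}\,\hat S\hat g.\label{J}
\end{equation}

The neglected terms are smaller by a factor of order $\omega_DL/v_F$. The
expansion fails for grazing channels, $|k^2|<m\omega_D$. They form a fraction
$\omega_D/E_F$ of all channels and have $\dot\delta_k=O(k)$, so their relative
contribution to the derivative is of order $(\omega_D/E_F)^{1/2}$. In closed
channels, $k^2<0$, the first-order term is proportional to ${\rm tr}\,\hat h=0$.
The oscillating Friedel tails beyond $L$ give contributions that vanish for
$k_FL\to\infty$ after averaging over $k$.

The first term of Eq.~(\ref{J}) cancels against $\Omega_n$, and the second does
not depend on $N$. In the third we use the normalization identity
\[
\int^L\rho\,dx=L+\frac{d\delta_k}{dk}-\frac{\sin(2kL+2\delta_k)}{2k}.
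\]
Since $\dot\delta_k/k$ is bounded, the $N$ derivative of the last term averages
to zero. We may thus replace $d\dot\delta_k/dk$ by $\int\dot\rho\,dx$, and the
$N$ derivative of $v\hat S$ becomes $\int\dot\rho\,\hat h\,dx$. Further,
$\int d^2k_\parallel(2\pi)^{-2}v^{-1}(\dots)=\pi N_0\langle\dots\rangle$, and in
the normal state $\mathbf g=(0,0,{\rm sgn}\,\omega)$. We arrive at
\begin{equation}
e(V-V_n)=-2\pi TN_0\sum_\omega\int dx\,\Big\langle\dot\rho(x)
\big[\mathbf h(x)\cdot\mathbf g-|\omega|-\Gamma\beta(x)\nu(x)\big]\Big\rangle .
\label{main}
\end{equation}
The fields in the surface region follow by varying Eq.~(\ref{Om}) with the help
of Eq.~(\ref{J}):
\begin{equation}
\Delta(x)=\pi TGN_0\gamma(x)\sum_\omega\langle\rho g_1\rangle,\qquad
\mathbf\Sigma(x)=\Gamma\beta(x)\langle\rho\,\mathbf g\rangle.\label{sc}
\end{equation}
These equations express the voltage through the normal wave functions and the
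standard quasiclassical solution of the Meissner problem. They require neither
a weak field nor local electrodynamics.

As a check take a rigid translation, $n\dot\rho=\partial_x\rho$, with
$\gamma=\beta=1$. By Eq.~(\ref{sc}) the integrand of Eq.~(\ref{main}) is then a
total derivative, and $ne(V-V_n)$ equals minus the surface value of
\[
P=\frac{\Delta^2}{G}+2\pi TN_0\sum_\omega\left[\langle(\omega+iv_yp)g_3\rangle
-|\omega|+\frac\Gamma2\left(\langle\mathbf g\rangle^2-1\right)\right].
\]
Eilenberger's equation implies $\mathbf h\cdot\partial_x\mathbf g=0$. Hence
$P'=2\pi TN_0\,p'\sum_\omega\langle iv_yg_3\rangle=j_yB(x)/c=-[B(x)^2/8\pi]'$.
Since $P=H_c^2/8\pi$ in the bulk, Eq.~(\ref{rigid}) is recovered.

Let us now evaluate Eq.~(\ref{main}) for a general surface in the regime of
Ref.~\cite{SIM}, that is, to order $B^2$ and for $\lambda\gg\xi$. From here on
$\Delta$ without an argument is the slowly varying gap extrapolated to the
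surface, and $E=(\omega^2+\Delta^2)^{1/2}$. The superfluid fractions with and
without impurities are
\[
y=\pi T\sum_\omega\frac{\Delta^2}{E^2(E+\Gamma)},\qquad
y_0=\pi T\sum_\omega\frac{\Delta^2}{E^3}.
\]
In this regime $\mathbf g=\mathbf h_0/(\mathbf h_0^2)^{1/2}$. Let
$\mathbf a=(\Delta,0,\omega)+\Gamma\langle\mathbf g\rangle$ and
$\mathbf e=\mathbf a/|\mathbf a|$. Expanding in $p$ and averaging over the
direction of $\mathbf k_\parallel$, on which $\rho$ does not depend, we get
\[
\mathbf h_0\cdot\mathbf g\to|\mathbf a|-sQ,\quad
\mathbf g\to\mathbf e+s\mathbf b,\quad
Q=\frac{v_F^2p^2a_1^2}{6|\mathbf a|^3},\quad
\mathbf b=-\frac{\partial Q}{\partial\mathbf a}.
\]
At $p=0$ one has $\mathbf a=(\Delta,0,\omega)(E+\Gamma)/E$. Therefore, to order
$p^2$,
\[
\mathbf e\cdot\mathbf b=\frac{Q}{E+\Gamma},\quad
\Delta b_1=-Q\,\frac{2\omega^2-\Delta^2}{E(E+\Gamma)},\quad
|\mathbf a|=E+\Gamma+\Gamma\,\mathbf e\cdot\mathbf b .
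\]
The sum $K=2\pi TN_0\sum_\omega Q=nyp^2/2m$ is the kinetic energy density. At the
surface it equals $B^2/8\pi$.

With $D=\pi TGN_0\sum_\omega b_1$, the gap equation gives
$\pi TGN_0\sum_\omega(e_1+sb_1)=\Delta+(s-1)D$, and Eq.~(\ref{sc}) becomes
\[
\Delta(x)=\gamma[\nu\Delta+(r-\nu)D],\qquad
\mathbf\Sigma(x)=\Gamma\beta(\nu\mathbf e+r\mathbf b).
\]
The square bracket in Eq.~(\ref{main}) is then
\[
E-|\omega|-sQ+\Gamma\,\mathbf e\cdot\mathbf b\,[s(\beta\nu-1)+\beta r]
+(e_1+sb_1)[\Delta(x)-\Delta].
\]
The field changes $2\pi TN_0\sum_\omega E$ by $\delta(\Delta^2)/G$, and
Eq.~(\ref{sum}) fixes the coefficient of the term $sQ$. Collecting terms,
\begin{equation}
ne\,\delta V=K-\eta\frac{\delta(\Delta^2)}{G}
+\chi\,\Gamma\frac{\partial K}{\partial\Gamma}-\zeta\frac{2\Delta D}{G}.
\label{mid}
\end{equation}
The surface enters only through three temperature-independent numbers,
\begin{gather}
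\eta=n\frac{\partial}{\partial N}\int\nu(\gamma\nu-1)\,dx,\qquad
\chi=n\frac{\partial}{\partial N}\int r(\beta\nu-1)\,dx,\nonumber\\
\zeta=n\frac{\partial}{\partial N}\int(r-\nu)(\gamma\nu-1)\,dx.\label{coef}
\end{gather}
The first integral is the one in de Gennes' boundary condition \cite{DG}.

The second derivative of the BCS free energy density with respect to $\Delta$ is
$2N_0y_0$. The current therefore shifts the gap by
$\delta\Delta=-(\partial K/\partial\Delta)/2N_0y_0$. Inserting this in
Eq.~(\ref{mid}) we obtain the formula that replaces Eq.~(\ref{old}):
\begin{equation}
\boxed{\ \delta V=\frac{B^2}{8\pi ne}
\left[1+\frac{\eta}{GN_0}X(T)+\chi Y(T)+\zeta Z(T)\right]\ }\label{new}
\end{equation}
where the functions
\[
X=\frac{1}{y_0}\frac{\partial\ln y}{\partial\ln\Delta},\quad
Y=\frac{\partial\ln y}{\partial\ln\Gamma},\quad
Z=\frac{\pi T}{y}\sum_\omega
\frac{\Delta^2(2\omega^2-\Delta^2)}{E^3(E+\Gamma)^2}
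\]
depend only on the bulk ratios $T/T_c$ and $\Gamma/T_c$. For a clean metal at
$T=0$ all three vanish, and Eq.~(\ref{old}) holds for every surface. For a dirty
metal the bracket at $T=0$ is $1+\eta/GN_0-\chi$. Near the transition
$X\simeq T_c/(T_c-T)$.

The divergent term can be found for any Ginzburg--Landau parameter $\kappa$. To
lowest order in $T_c-T$ the function $\mathbf g$ is isotropic, and the same
calculation gives $ne(V-V_n)=-\eta\Delta^2/G$. The relative change $f(x)$ of the
slowly varying gap obeys, with $x$ in units of $\lambda$,
\[
f''-2\kappa^2f=\kappa^2\frac{B^2}{2H_c^2}e^{-2x},\qquad f'(0)=0 .
\]
Its decaying solution has the familiar surface value
$f(0)=-\kappa B^2/[4(\kappa+\sqrt2)H_c^2]$. Since
$H_c^2=4\pi N_0\Delta^2(1-T/T_c)$, the leading term is
\begin{equation}
\delta V\simeq\frac{B^2}{8\pi ne}\,\frac{\eta}{GN_0}\,
\frac{\kappa}{\kappa+\sqrt2}\,\frac{T_c}{T_c-T}.\label{GL}
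\end{equation}
This applies as long as $\xi(T)$ is small compared with de Gennes' extrapolation
length, which excludes an interval near $T_c$ that vanishes in our limit.

Let us now show that the numbers (\ref{coef}) do not vanish for a
self-consistent surface. Take jellium with its background at $x>0$ and
$\gamma=\beta=1$. At high density the screening length $\lambda_{TF}$ is much
larger than $1/k_F$, and Thomas--Fermi theory is asymptotically exact. With
$w=1-U/E_F$ one has $\nu=w^{1/2}$ and $r=w^{3/2}$. With $x$ in units of
$\lambda_{TF}$, Poisson's equation reads $w''=\frac23[w^{3/2}-\theta(x)]$.

Let the film be charged positively. The electron cloud then ends at a point where
$w=0$ and $w'=\varepsilon>0$, and $N=-\frac32n\lambda_{TF}\varepsilon$. If this
point lies outside the background,
\[
w'^2=\varepsilon^2+\tfrac{8}{15}w^{5/2}\quad(x<0),\qquad
w'^2=\tfrac{8}{15}w^{5/2}-\tfrac43w+\tfrac45\quad(x>0).
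\]
Matching gives $w(0)=w_0=\frac35-\frac34\varepsilon^2$, so electrons spill out
for $\varepsilon^2<4/5$. Each integral in Eq.~(\ref{coef}) has the form
$\lambda_{TF}\int_0^1H(w)\,dw/w'$. Only the part with $w<w_0$ contains
$\varepsilon$, and the motion of $w_0$ does not contribute because $w'$ is
continuous. Hence
\begin{equation}
\begin{pmatrix}\eta\\ \chi\\ \zeta\end{pmatrix}
=\frac{2\varepsilon}{3}\int_0^{w_0}
\frac{(\sqrt w-w)\,dw}{(\varepsilon^2+\frac{8}{15}w^{5/2})^{3/2}}
\begin{pmatrix}-1\\ -w\\ 1-w\end{pmatrix}.\label{TF}
\end{equation}
Thus $\eta<0$, $\chi<0$ and $\zeta>0$ for all $0<\varepsilon^2<4/5$. {\em In this
jellium the signal of a clean London superconductor equals Eq.~(\ref{old}) at
$T=0$, changes sign on heating, and diverges towards $T_c$.} This is a
counterexample to exact cancellation in the model for which it was asserted
\cite{LIP1,LIP2}. The Budd--Vannimenus identity at $x=0$ is not violated: the
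extra voltage drops across the electrons at $x<0$.

For $\varepsilon^2>4/5$ a depletion layer forms and the three numbers vanish, in
agreement with Eq.~(\ref{rigid}). If instead neutral dense jellium is bounded by
a hard wall, the added charge resides where $\nu=r=1$ and $\dot\nu=\dot r/3$.
Then $\eta=\chi=1/3$ and $\zeta=0$. Because $T_c\propto e^{-1/GN_0}$,
$\Gamma\propto N_0\propto n^{1/3}$ and $X=\partial\ln y/\partial\ln T_c$, the
bracket in Eq.~(\ref{new}) becomes $\partial\ln(ny)/\partial\ln n$. This is
Rickayzen's result \cite{RICK}. The two competing formulas therefore describe two
different surfaces.

Let us now return to mass spectroscopy. By Eq.~(\ref{new}) the measured quantity
is
\begin{equation}
8\pi e\,\delta V/B^2=c_0+c_1X(T)+c_2Y(T)+c_3Z(T),\qquad c_0=1/n.\label{fit}
\end{equation}
We claim that {\em for every $0<\Gamma<\infty$ the functions $1,X,Y,Z$ are
linearly independent on every temperature interval below $T_c$}.

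Suppose that a combination of them vanishes on an interval. By analyticity it
vanishes for all $0<T<T_c$. Since $X$ diverges at $T_c$, while $|Y|\le1$ and
$|Z|\le2$, we have $c_1=0$. Multiplying by $y/\Delta^2$ gives
$\pi T\sum_\omega\varphi(\omega)=0$, where
\[
\varphi=\frac{c_0}{E^2(E+\Gamma)}-\frac{c_2\Gamma}{E^2(E+\Gamma)^2}
+\frac{c_3(2E^2-3\Delta^2)}{E^3(E+\Gamma)^2}.
\]
By Poisson's formula this sum is
$\frac12\sum_j(-1)^j\int\varphi\,e^{ij\omega/T}d\omega$. Let $T\to0$. The term
$j=0$ depends on $T$ only through the BCS gap, so it is a constant up to
$O(T^{1/2}e^{-\Delta/T})$. The other terms are governed by the singularities at
$\omega=\pm i\Delta$, since $E+\Gamma$ has no zero on the physical sheet. A
singularity $E^{-q}$ with $q=1,2,3$ contributes a nonzero multiple of
$T^{1-q/2}e^{-\Delta/T}$. The coefficient of $E^{-3}$, which is
$-3c_3\Delta^2/\Gamma^2$, must therefore vanish. So must that of $E^{-2}$, which
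is then $(c_0-c_2)/\Gamma$. What remains is $\varphi=c_0/[E(E+\Gamma)^2]$. It has
a fixed sign, so $c_0=0$, and the claim is proved.

It follows that the determinant formed from the four functions at four
temperatures is analytic and not identically zero. If the bulk ratio
$\Gamma/T_c$ is known, {\em measurements at almost any four temperatures
determine $n$, whatever the profiles $U$, $\gamma$ and $\beta$ are}. The pair
mass is then $2m=8\pi ne^2y\lambda^2/c^2$. For $\Gamma=0$ three temperatures
suffice. Indeed $Y=0$ in this case, $X$ and $Z$ vanish at $T=0$, and at $T_c$ the
first diverges while the second tends to 2. For $\Gamma\gg T_c$ the fit is ill
conditioned, because $Y\to-1$.

Equations (\ref{main})--(\ref{fit}) are results of weak-coupling $s$-wave theory
with a parabolic band. They do not predict $\eta$ for a real surface of a
strong-coupling metal. The signal of Morris and Brown in lead was independent of
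temperature within about 10\% up to $0.97T_c$ \cite{MB,LIP1}. In terms of
Eq.~(\ref{GL}) this means that $\eta$ was close to zero for their samples. We
have not explained why, but Eq.~(\ref{TF}) shows that no general theorem
requires it.

Both methods found here keep the simple contact arrangement of Ref.~\cite{SIM}.
The first needs only a temperature scan of the capacitor. The second, based on
Eq.~(\ref{rigid}), needs no theory of the pairing. It is suited to doped
semiconductors such as SrTiO$_3$, where depletion layers form at Schottky
contacts \cite{STO}. For $n=10^{20}$~cm$^{-3}$ and $B=2$~G it predicts a signal of
1~nV at every temperature at which the sample remains in the Meissner state.

\end{document}
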